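# The Largest Binary Matroids With No $M(K_5)$-Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simple binary matroid of rank $r\ge 2$ with no $M(K_5)$-minor has at most $\lfloor 9r/2\rfloor-6$ elements, improving Kung's bound of $8r$. For $r\ge3$, the matroids attaining the bound are those obtained by gluing together, along triangles, copies of a particular twelve-element matroid and at most one Fano plane. We also disprove a conjecture of Nelson, Norin, and Rivera Omana on larger clique minors.

## 1. Introduction

It follows from Wagner's theorem [Wag37] that a simple graph with $n\ge3$ vertices and no $K_5$-minor has at most $3n-6$ edges. Kung [Kun87] studied the corresponding problem for binary matroids, for both Kuratowski graphs. He showed that a simple binary matroid of rank $r$ has at most $10r$ elements if it has no $M(K_{3,3})$-minor, and at most $8r$ elements if it has no $M(K_5)$-minor. Mayhew, Royle, and Whittle [MRW17] replaced the first bound by an exact one. We do the same for the second.

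**Theorem 1.1.** *Let $M$ be a simple binary matroid of rank $r\ge2$ with no $M(K_5)$-minor. Then*
$$|E(M)|\le \lfloor 9r/2\rfloor-6 .$$
*When $r\ge3$, equality holds if and only if $M$ can be built, by generalized parallel connections along triangles, from either:*

1. *$(r-2)/2$ copies of $C_{12}$; or,*
2. *$(r-3)/2$ copies of $C_{12}$ and one copy of $F_7$.*

The matroid $C_{12}$ is obtained from $\mathrm{PG}(3,2)$ by deleting a line. We discuss it in Section 3. Kung already had examples with more than four elements per unit of rank (see [NNR23, Section 1]), and we believe that the construction from copies of $C_{12}$ is his. Our contribution is the upper bound and the description of equality.

The bound $8r$ is the best that we know of in the literature, and is the one quoted in [NNR23]. Sharper bounds were known when a second minor is excluded. Kung [Kun86] obtained $3r-3$ when $F_7$ is also excluded, and $4r-5$ when a ten-element matroid $C_{10}$ is also excluded. Albar, Gonçalves, and Ramírez Alfonsín [AGR16] gave conditions on triangles that force one of $U_{2,4}$, $F_7$, and $M(K_5)$ as a minor. Geelen and Whittle [GW03] proved a linear bound for every excluded clique and every finite field, and Nelson, Norin, and Rivera Omana [NNR23] made its coefficient singly exponential.

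Our method comes from the characterization by Mayhew, Royle, and Whittle [MRW10] of the internally $4$-connected binary matroids with no $M(K_{3,3})$-minor. They reduce a minimal counterexample to a vertically $4$-connected one. They then find a small coextension of the Möbius matroid $\Delta_4$ (Kung's $C_{10}$) that forces a $3$-separation in every member of their class containing it, as $R_{12}$ does in Seymour's work on regular matroids [Sey80].

We look for a configuration with the same effect when $M(K_5)$ is excluded. The obvious candidate, a $C_{12}$-minor, fails. Extend the cycle matroid of the octahedron by the sum of its six vertices. The result is vertically $4$-connected, has no $M(K_5)$-minor, and contracts to $C_{12}$. What works instead is an $M(K_4)$-restriction in which every element lies in a further triangle. This leads to the next result, which gives the bound by the contraction argument that Mader [Mad68] used for graphs.

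**Theorem 1.2.** *Let $M$ be a non-empty, simple, vertically $4$-connected binary matroid with no $M(K_5)$-minor. If $M$ is not isomorphic to $C_{12}$, then some element of $M$ is in at most three triangles.*

Let $q$ be the largest prime power not exceeding $\ell$. Conjecture 1.4 of [NNR23] asserts that, for large $t$, the largest simple rank-$r$ matroids with no $U_{2,\ell+2}$- or $M(K_{t+3})$-minor have $q^tr+O(1)$ elements. Its authors note exceptions for small $t$. We show that these exceptions propagate, so the conjecture fails for every $\ell\ge2$.

**Theorem 1.3.** *Let $q$ be a prime power and let $t\ge\max\{2,q-2\}$. There are a constant $c>q^t$ and simple $\mathrm{GF}(q)$-representable matroids, of arbitrarily large rank $r$, with $cr-O(1)$ elements and no $M(K_{t+3})$-minor. For $q=2$ we may take $c=\frac98\cdot2^t$.*

Section 2 collects our tools, and Section 3 constructs the extremal matroids. In Section 4 we show that the configuration described above forces a separation. Section 5 proves a rooted form of Theorem 1.2. We prove Theorem 1.1 in Section 6 and Theorem 1.3 in Section 7. No step uses a computer.

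## 2. Preliminaries

Unexplained terminology is that of Oxley [Oxl11]. We identify a simple binary matroid with a set $M$ of non-zero vectors over $\mathrm{GF}(2)$, called *points*, and write $\langle X\rangle$ for the span of $X$. *Lines* and *planes* are subspaces of dimensions two and three, so a triangle is a line whose three points are in $M$. By $M/I$ we mean the simple matroid obtained by projecting along $\langle I\rangle$.

Let $\mathcal M$ be the class of simple binary matroids with no $M(K_5)$-minor, and let $h(r)=\lfloor 9r/2\rfloor-6$.

A *$K_4$ of $M$* is a set of six points of $M$ in a plane. Three triangles that meet pairwise in three distinct points form a $K_4$. A *$w$-pair* is a set of two points with sum $w$.

Let $d(x)$ be the number of triangles containing $x$. Then
$$|M/x|=|M|-1-d(x). \tag{2.1}$$
A triangle meets a cocircuit in an even number of points, so every cocircuit containing $x$ has more than $d(x)$ points.

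### 2.1. Connectivity

Put $\lambda(X)=\dim(\langle X\rangle\cap\langle M-X\rangle)$. The matroid $M$ is *vertically $k$-connected* if it has no partition into two non-spanning sets $X,Y$ with $\lambda(X)\le k-2$. A simple, vertically $3$-connected matroid is $3$-connected. Hence $M/x$ is $3$-connected whenever $M$ is vertically $4$-connected.

The first result is due to Tutte (see [Oxl11, Theorem 4.3.1]).

**Proposition 2.1.** *If $x$ is an element of a connected matroid $K$, then $K\backslash x$ or $K/x$ is connected.*

The next goes back to Lehman [Leh64].

**Proposition 2.2.** *In a connected binary matroid, the circuits containing a given element $x$ span the cycle space.*

*Proof.* Let $C$ be a circuit avoiding $x$. Choose a circuit $C'$ that contains $x$ and meets $C$, with $C\cup C'$ minimal. Let $C''\subseteq C\triangle C'$ be a circuit containing $x$. It meets $C$, so it contains $C'-C$ by minimality. Then $(C\triangle C')-C''$ is a cycle properly contained in $C$, and is therefore empty. Thus $C=C'\triangle C''$. ∎

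We use Seymour's results on $3$-sums [Sey80, (2.9) and (4.1)] in the following form.

**Theorem 2.3.** *Let $(X,Y)$ be a partition of a $3$-connected binary matroid $M$ with $|X|,|Y|\ge4$ and $\lambda(X)=2$. Let $T$ be the line $\langle X\rangle\cap\langle Y\rangle$. Then $X\cup T$ is isomorphic to a minor of $M$.*

### 2.2. Bridges

Let $Q$ be a subspace of $\langle M\rangle$. Reading the points of $M-Q$ modulo $Q$, and retaining parallel elements, gives a loopless binary matroid. Its components are the *bridges* of $Q$. The spans of distinct bridges are independent modulo $Q$.

The *attachment* of a bridge $K$ is $a(K)=\langle K\rangle\cap Q$. If $C$ is a cycle of $K$ modulo $Q$, let $\sigma(C)\in Q$ be the sum of its points. Then $\sigma$ maps the cycle space of $K$ linearly onto $a(K)$.

If $I\subseteq K$ is independent modulo $Q$, we can contract $I$ by a projection that fixes $Q$ and all other bridges. To *reduce* $K$ is to perform such a contraction and delete some of the remaining points of $K$.

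We call $Q$ a *core* if every bridge of $Q$ has an attachment of dimension at most two.

**Proposition 2.4.** *Let $M$ be vertically $4$-connected and let $\dim Q\ge3$. Then $\dim a(K)\ge3$ for every bridge $K$ of $Q$. In particular, if $Q$ is a core, then $Q=\langle M\rangle$.*

*Proof.* If $\dim a(K)\le2$, then $\lambda(K)\le2$, and neither $K$ nor $M-K$ is spanning. ∎

### 2.3. Tetrahedra

Let $\Pi$ be a plane, and let $S$ lie in a coset of $\Pi$ other than $\Pi$. We call $S$ *coplanar* if the sums of pairs from $S$ span a space of dimension at most two.

A *tetrahedron over $\Pi$* is a non-coplanar set $Z$ of four points in such a coset. Every non-coplanar set contains one. The *type* of $Z$ is the sum of its four points, and four distinct points of the coset form a tetrahedron exactly when their sum is non-zero. The six sums of pairs from $Z$ are the points of $\Pi$ other than the type. This gives the following.

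**Proposition 2.5.** *Let $Z$ be a tetrahedron of type $p$ over $\Pi$. Then $Z\cup(\Pi-\{p\})$ is isomorphic to $M(K_5)$. Moreover, any chosen point of $\Pi-\{p\}$ can be added to the matroid by contracting a suitable point of $Z$.*

**Lemma 2.6.** *A bridge $K$ with $\dim a(K)\ge3$ can be reduced to a tetrahedron over a plane in $a(K)$.*

*Proof.* Allow repeated vectors, and take a smallest reduction $K'$ that is connected modulo $Q$ and has $\dim a(K')\ge3$. All matroid operations in this proof are modulo $Q$.

Contracting an element does not change the image of $\sigma$, so $K'/x$ is disconnected for every $x$. By Proposition 2.1, each $K'\backslash x$ is connected, and so has an attachment of dimension at most two. Deleting $x$ lowers this dimension by at most one, and does not lower it if some cycle in the kernel of $\sigma$ contains $x$. Hence $\dim a(K')=3$ and $\sigma$ is injective.

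The dual of $K'$ is therefore a connected binary matroid of rank three in which every single-element deletion is disconnected. It is simple, so it contains a spanning four-element circuit, and then it has no other element. Thus $K'$ consists of four points that are parallel modulo $Q$. They form a tetrahedron because $\sigma$ is injective. ∎

## 3. Matroids built from $C_{12}$

The complement of $M(K_5)$ in $\mathrm{PG}(3,2)$ is a five-element circuit, and all such circuits are projectively equivalent. Every independent set extends to one, so we have the next result.

**Proposition 3.1.** *A subset of $\mathrm{PG}(3,2)$ contains a copy of $M(K_5)$ if and only if its complement is independent or is a five-element circuit. Hence a rank-four member of $\mathcal M$ has at most twelve points, with equality only for $C_{12}$.*

Let $L$ be the line missing from $C_{12}$. The three non-trivial cosets of $L$ are the *rows* of $C_{12}$. Each triangle has one point in each row, and any two points in different rows lie in a triangle. So every point is in exactly four triangles. Each plane not containing $L$ meets $C_{12}$ in a $K_4$, with two points in each row.

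We say that $M=M_1\cup M_2$ is obtained by *gluing along $T$* if $\langle M_1\rangle\cap\langle M_2\rangle$ is a line $T$ that is a triangle of both $M_1$ and $M_2$. This is the generalized parallel connection along $T$.

**Proposition 3.2.** *The class $\mathcal M$ is closed under gluing along triangles.*

*Proof.* Suppose that $M_1,M_2\in\mathcal M$, but that $M/I$ has rank four and contains $M(K_5)$. For $\{i,j\}=\{1,2\}$ we have
$$\langle I\rangle\cap\langle M_i\rangle=\langle I\cap M_i\rangle+(\langle I\cap M_j\rangle\cap T).$$
This space is spanned by points of $M_i$, so the image of $M_i$ in $M/I$ is a minor of $M_i$. The spans of the two images meet in the image of $T$.

A graph or its complement is connected, so one of the two images is spanning, say that of $M_1$. Then the image of $M_2$ lies in the image of $T$, and hence in that of $M_1$. So $M_1$ has an $M(K_5)$-minor, a contradiction. ∎

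Gluing on a copy of $C_{12}$ adds nine points and raises the rank by two. Gluing on a copy of $F_7$ adds four points and raises the rank by one. This gives the following.

**Corollary 3.3.** *The matroids in (1) and (2) of Theorem 1.1 belong to $\mathcal M$, and have rank $r$ and $h(r)$ points.*

## 4. An $R_{12}$-type configuration

We begin with two restrictions whose spans must be cores. The first result is immediate from Lemma 2.6 and Proposition 2.5.

**Lemma 4.1.** *If $M\in\mathcal M$ contains all seven points of a plane $\Pi$, then $\Pi$ is a core.*

The ten points in the next lemma form a copy of $\Delta_4$.

**Lemma 4.2.** *Suppose that $M\in\mathcal M$ contains a $K_4$, say $W$, and a tetrahedron $S$ over $\langle W\rangle$. Then $Q=\langle S\rangle$ is a core.*

*Proof.* Let $u$ be the point of $\langle W\rangle-W$. By Proposition 2.5, the type $w$ of $S$ is not $u$. The other four points in the coset of $S$ also form a tetrahedron of type $w$. Two of them therefore lie on a line $L$ with $u$. The remaining two, $c$ and $c'$, have sum $u+w$, which is not on $L$. Thus $D=W\cup S$ is the complement in $Q$ of $L\cup\{c,c'\}$.

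If a point of $L$ is added to $D$, the complement becomes independent, and Proposition 3.1 gives a copy of $M(K_5)$.

Assume that $Q$ is not a core. Reduce some bridge to a tetrahedron $Z$ of type $p$ over a plane $\Pi\subseteq Q$. This plane meets $L$. Since no point of $L$ can be added to $D$, Proposition 2.5 implies that $\Pi\cap L=\{p\}$. Write $L=\{p,m,m'\}$ and $Y=D-\Pi$.

The only points of $\Pi-\{p\}$ that can be missing from $D$ are $c$ and $c'$. We supply them as follows.

- If exactly one of them, say $c$, is in $\Pi$, then $Y$ contains five of the eight points of $Q-\Pi$. So $Y$ contains a $c$-pair, and we contract one point of this pair.
- If both are in $\Pi$, then $Y=(Q-\Pi)-\{m,m'\}$. Choose $y\in Q-\Pi$ outside $\{m,m'\}+\{0,c,c'\}$, a set of at most six points. Then $y$, $y+c$, and $y+c'$ are in $Y$, and we contract $y$.

In every case $M$ has a minor containing $Z\cup(\Pi-\{p\})$, contrary to Proposition 2.5. ∎

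The next lemma is the main step. It shows that a core survives when a contraction is undone.

**Lemma 4.3.** *Let $W$ be a $K_4$ of $M\in\mathcal M$, and let $U=\langle W\rangle$. Let $H$ be a hyperplane that contains $U$ and is spanned by points of $M$. Suppose that $M-H$ contains a $w$-pair for every $w\in W$. Then some four-dimensional subspace containing $U$ is a core.*

*Proof.* The proof is by induction on the rank. In rank four the whole space is a core, so assume that $r(M)\ge5$. Fix the six pairs, and call $w$ the *colour* of the $w$-pair.

Choose $f\in(M\cap H)-U$. The hypotheses hold in $M/f$, which therefore has a four-dimensional core containing the image of $U$. Let $P$ be the five-dimensional preimage of this core. For every bridge $K$ of $P$,
$$a(K)\text{ has dimension at most two modulo } f. \tag{4.1}$$

There are three four-dimensional spaces between $U$ and $P$. Call them $R_1$, $R_2$, and $R_3=U+\langle f\rangle$. As $R_3\subseteq H$, each of the six pairs lies in $R_1-U$, in $R_2-U$, or in a bridge of $P$. A bridge that contains one of the pairs is a *carrier*.

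**Claim 4.3.1.** *A carrier $K$ contains only one of the six pairs. Its attachment is either a line avoiding $f$ or a plane containing $f$. If its colour is $w$, then $K$ can be reduced to a $w$-pair in $a(K)-R_3$.*

*Proof.* The set $M-H$ is a cocircuit, and remains one modulo $R_3$. So all six pairs lie in one bridge of $R_3$. If $a(K)\subseteq R_3$, then $K$ is that bridge, and $U\subseteq a(K)$. This contradicts (4.1). Hence $a(K)\not\subseteq R_3$.

Since $w\in a(K)$, it follows from (4.1) that the image of $a(K)$ modulo $f$ is a line meeting the image of $U$ only in $w$. This proves the first two statements.

Let $\{x,x+w\}$ be the pair in $K$. By Proposition 2.2, some circuit $C$ of $K$ modulo $P$ contains $x$ and has $\sigma(C)\notin R_3$. It does not contain $x+w$, since the circuit $\{x,x+w\}$ has sum $w$. Contracting $C-x$ takes the pair to $\{\sigma(C),\sigma(C)+w\}$, and we delete the rest of $K$. ∎

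Reduce the carriers one at a time as in Claim 4.3.1, beginning with all those whose attachments are lines. This produces minors $M=M_0,M_1,\dots,M_k$. Put $S_i^j=M_j\cap(R_i-U)$ for $i=1,2$.

The sets $S_1^k$ and $S_2^k$ between them contain pairs of all six colours. Two lines of $U$ cover at most five points, so these sets are not both coplanar. Let $j$ be least such that $S_1^j$ or $S_2^j$ is not coplanar. By symmetry, assume it is $S_1^j$. Lemma 4.2 shows that $R_1$ is a core of $M_j$.

Let $\Sigma_i$ be the space spanned by $M_i\cap(P-R_1)$ together with the attachments, not contained in $R_1$, of the bridges of $P$ in $M_i$. Note that $f\in\Sigma_i$.

**Claim 4.3.2.** *The space $R_1$ is a core of $M_i$ if and only if $\dim\Sigma_i\le3$.*

*Proof.* A bridge $K$ of $P$ with $a(K)\subseteq R_1$ is also a bridge of $R_1$. Its attachment avoids $f$, so has dimension at most two by (4.1).

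Modulo $R_1$, every other bridge of $P$ spans $f$ and forms a connected set with $f$, while every point of $P-R_1$ is parallel to $f$. These bridges and points therefore make up a single bridge of $R_1$. Its attachment is $\Sigma_i\cap R_1$, which has dimension $\dim\Sigma_i-1$. ∎

Thus $\dim\Sigma_j\le3$.

**Case 1.** *The first $j$ carriers all have lines as attachments.*

This includes the case $j=0$. Each of these carriers was replaced by a pair that spans its attachment and lies in $R_1-U$ or in $R_2-U$. Hence $\Sigma_0=\Sigma_j$. By Claim 4.3.2, $R_1$ is a core of $M$, as required.

**Case 2.** *The attachment of the $j$th carrier is a plane.*

The attachments of all later carriers then contain $f$, and so lie in $\Sigma_j$. We count the colours in $M_{j-1}$.

The set $S_1^{j-1}$ is coplanar, so it accounts for at most three colours. The $j$th carrier accounts for one. Any other colour belongs to a pair in $S_2^{j-1}$ or to a later carrier, and so lies in $\Sigma_j\cap U$. If there is such a colour, then $\Sigma_j$ contains both $f$ and a point outside $R_3$. Hence $\Sigma_j+U=P$, and $\dim(\Sigma_j\cap U)\le1$.

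There are thus at most five colours. This contradiction shows that Case 2 does not occur. ∎

We can now deduce what we need about vertically $4$-connected matroids.

**Theorem 4.4.** *Let $M\in\mathcal M$ be vertically $4$-connected, with rank at least five. Then:*

1. *no plane contains seven points of $M$;*
2. *no $K_4$ of $M$ has a tetrahedron of $M$ over its plane; and,*
3. *every $K_4$ of $M$ contains a point $w$ with $d(w)=2$.*

*Proof.* Statements (1) and (2) follow from Lemmas 4.1 and 4.2 and Proposition 2.4.

Suppose that $W$ violates (3). Let $U=\langle W\rangle$, and let $u$ be the point of $U-W$. For each $w\in W$ we can choose a $w$-pair in $M-U$. We shall find a hyperplane $H$ as in Lemma 4.3, and this will contradict Proposition 2.4.

First we show that $U$ has only one bridge. If it has two, then Proposition 2.4 and Lemma 2.6 let us reduce both to tetrahedra over $U$. The first does not have type $u$, so we can use it to add $u$ to the matroid. The second then gives an $M(K_5)$-minor.

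Let $N$ be the unique bridge, read modulo $U$. By Proposition 2.1, it has a connected minor $N'=N/I\backslash J$ whose ground set is the union of the six pairs. We take $I$ independent and $J$ coindependent, and work in the corresponding minor of $M$.

Let $\Lambda=\{w,w',u\}$ be a line of $U$ through $u$, and let $\{x,x+w\}$ and $\{y,y+w'\}$ be the corresponding pairs. If $x+y\in U-\Lambda$, and $x\ne y$, these four points form a tetrahedron of type $u$. By Proposition 2.5, this cannot happen in any minor that retains $W$.

Suppose that $x+y\notin U$. Some circuit $C$ of $N'$ contains $x$, $y$, and a third element $z$. The element $z$ belongs to a $v$-pair with $v\notin\Lambda$. Replacing $z$ by $z+v$ if necessary, we may assume that $\sigma(C)$ is not in the subspace $\Lambda$. Contracting $C-\{x,y\}$ produces the forbidden tetrahedron.

Hence $x+y$ lies in the subspace $\Lambda$. The two pairs therefore cover three points in one coset of $\Lambda$, and two of these points have sum $u$.

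This applies to all three lines through $u$, so $N'$ has at most three parallel classes. If $r(N')\ge2$, then there are exactly three classes, and they form a triangle. Contract one point of a $u$-pair in the first class. This adds $u$ to the matroid and merges the other two classes into a non-coplanar set, which gives an $M(K_5)$-minor.

Thus $r(N')=1$, and $H=\langle U\cup I\rangle$ is a hyperplane avoiding all six pairs. ∎

## 5. A lemma on triangles

By Theorem 4.4, a vertically $4$-connected member of $\mathcal M$ with many triangles at each point has few copies of $K_4$. We now show that this lets us contract a point without losing triangles.

Let $e\in M$. A point of $M/e$ is *single* or *double* according to its number of preimages in $M$. A triangle of $M/e$ is *lifted* if it is the image of a triangle of $M$ that avoids $e$.

**Proposition 5.1.** *Suppose that $e$ is in no $K_4$ of $M$.*

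1. *A single point with preimage $x$ is in exactly $d(x)$ lifted triangles. A double point with preimages $x$ and $x+e$ is in exactly $d(x)+d(x+e)-2$ lifted triangles.*
2. *If three lifted triangles meet pairwise in three distinct single points, then their lifts form a $K_4$ of $M$.*

*Proof.* Two distinct triangles that avoid $e$ and have the same image would cover five points of a plane through $e$. Then $e$ would be in a $K_4$. Hence lifts are unique, and (1) follows. In (2), the lifts meet pairwise in three distinct points. ∎

Let $T$ be a triangle of $M$. A *lobe* of $(M,T)$ is a non-empty set $X\subseteq M-T$ such that $\lambda(X)\le2$ and $M-X$ is a flat. If $r(M)\ge3$, then $M-T$ is a lobe.

**Lemma 5.2.** *Let $M\in\mathcal M$ be $3$-connected, and suppose that $d(x)\ge4$ for every $x\in M-T$. Let $X$ be a minimal lobe of $(M,T)$. Then $T_X=\langle X\rangle\cap\langle M-X\rangle$ is a line disjoint from $X$. Moreover, $M_X=X\cup T_X$ is a vertically $4$-connected member of $\mathcal M$ that contains every triangle of $M$ meeting $X$.*

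*Proof.* The set $X$ contains a cocircuit, so $|X|\ge5$. Also $|M-X|\ge3$. Hence $\lambda(X)=2$. As $M-X$ is a flat, the line $T_X$ avoids $X$. For the same reason, a triangle that meets $X$ has at least two points in $X$, and so lies in $M_X$.

If $|M-X|=3$, then $M_X=M$. Otherwise $M_X\in\mathcal M$ by Theorem 2.3.

Suppose that $(A,B)$ is a partition of $M_X$ into non-spanning sets with $\lambda(A)\le2$. We may assume that $B$ contains two points of $T_X$. Put $X'=X-\langle B\rangle$. This set is non-empty because $B$ does not span $M_X$. It differs from $X$ because $X$ spans $M_X$ and $A$ does not.

The space $\langle B\rangle+\langle M-X\rangle$ meets $\langle X\rangle$ in $\langle B\rangle$. It therefore meets $M$ in exactly $M-X'$, and meets $\langle X'\rangle$ inside $\langle A\rangle\cap\langle B\rangle$. So $X'$ is a smaller lobe, a contradiction. ∎

The following result implies Theorem 1.2.

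**Lemma 5.3.** *Let $M\in\mathcal M$ be vertically $4$-connected, with rank at least three. If $T$ is a triangle and $d(x)\ge4$ for every $x\in M-T$, then $M\cong C_{12}$.*

*Proof.* We use induction on the rank. It is not three, since a point of a plane is on only three of its lines.

Suppose that the rank is four. By Lemma 4.1 and Proposition 2.4, the complement of $M$ in $\mathrm{PG}(3,2)$ meets every plane. It therefore contains an odd circuit. If this has five points, then $M$ is a restriction of $M(K_5)$, in which each point is in only three triangles. So the complement contains a line, and $M\subseteq C_{12}$. A point of $M-T$ retains all four of its triangles, so both rows that avoid it lie in $M$. Applying this to points in two different rows gives $M=C_{12}$.

Now assume that the rank is at least five. By Theorem 4.4(3), every $K_4$ has a point that is in only two triangles. That point is in $T$, and $T$ is one of the two triangles. Thus every $K_4$ contains $T$.

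**Claim 5.3.1.** *Every triangle disjoint from $T$ has a point that is in no $K_4$.*

*Proof.* The points of such a triangle lie in three distinct cosets of $T$. If each is in a $K_4$, then each of these cosets contains three points of $M$. One coset forms a $K_4$ with $T$. The other two supply six points in a single coset of its plane, and these include a tetrahedron. This contradicts Theorem 4.4(2). ∎

At most three triangles through a point of $M-T$ can meet $T$, so some triangle is disjoint from $T$. Hence there is a point $e\notin T$ that is in no $K_4$.

The matroid $M/e$ is $3$-connected, and has $T$ as a triangle. By Proposition 5.1, each of its points outside $T$ is in at least four lifted triangles, and in at least six if it is double. Let $X$ be a minimal lobe of $(M/e,T)$. By Lemma 5.2 and induction, $X\cup T_X\cong C_{12}$. It follows that every point of $X$ is single, and that all four triangles through it are lifted.

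Each of the three planes of $X\cup T_X$ through $T_X$ contains three points of $X$, joined in pairs by three triangles. By Proposition 5.1(2), the preimage of every point of $X$ is therefore in a $K_4$ of $M$. But $X$ contains a triangle, and its lift is disjoint from $T$. This contradicts Claim 5.3.1. ∎

## 6. Proof of the main result

### 6.1. A lemma for odd rank

Lemma 5.3 is enough for the bound. To describe equality in odd rank we need one more fact about single-element contractions.

**Lemma 6.1.** *Let $M\in\mathcal M$ be vertically $4$-connected, with rank at least five, and suppose that $d(x)\ge3$ for every $x\in M$. If $d(e)=3$, then $M/e$ cannot be built from copies of $C_{12}$ by gluing along triangles.*

*Proof.* Suppose that it can. By Theorem 4.4(3), $M$ has no $K_4$. The matroid $M/e$ has exactly three double points, and each of its points is in at least four triangles. By Proposition 5.1(1):

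$(*)$ *a point that is in exactly four triangles of $M/e$ is in at most one unlifted triangle.*

**Case 1.** *$M/e\cong C_{12}$, and all double points lie in one row.*

Choose $x\in M$ with image $p$ in that row, and two triangles through $x$ that avoid $e$. Their images span a $K_4$ of $C_{12}$, which has a second point $p'$ in the same row. By $(*)$, one of the two triangles of this $K_4$ through $p'$ is lifted. It meets the two images in single points. So the three lifts form a $K_4$ of $M$, a contradiction.

**Case 2.** *Case 1 does not hold.*

We first find a set $X$ and a line $T_X$ such that $X\cup T_X\cong C_{12}$, every triangle meeting $X$ lies in $X\cup T_X$, and $X$ has at most one double point.

If $M/e\cong C_{12}$, let $T_X$ be a triangle through two double points, and let $X$ be its complement. Otherwise $M/e$ is obtained by gluing two smaller matroids along a triangle $T$. The two sides, with $T$ removed, are disjoint lobes of $(M/e,T)$. One of them has at most one double point. Let $X$ be a minimal lobe inside it, and apply Lemmas 5.2 and 5.3.

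Write $T_X=\{t_1,t_2,t_3\}$, and let $\{m_1,m_2,m_3\}$ be the line missing from $X\cup T_X$. Then $X$ consists of the points $p_{ij}=t_i+m_j$. We may assume that all of them are single, except possibly $p_{11}$.

Each $p_{ij}$ is in two *vertical* triangles, of the form $\{p_{ij},p_{i'j},t_{i''}\}$. It is also in two *diagonal* triangles, of the form $\{p_{1j_1},p_{2j_2},p_{3j_3}\}$ with $j_1,j_2,j_3$ distinct. Call a point *full* if both its diagonal triangles are lifted. By $(*)$, a point of $X$ in an unlifted vertical triangle is full.

Suppose that $p_{12}$ is full. Its diagonal triangles contain $p_{21}$ and $p_{31}$, respectively. By Proposition 5.1(2), the vertical triangle through $p_{21}$ and $p_{31}$ is unlifted, so these two points are full. The same argument, applied to $p_{21}$, shows that the vertical triangle through $p_{13}$ and $p_{33}$ is unlifted. Applied to $p_{31}$, it shows that the one through $p_{13}$ and $p_{23}$ is unlifted. This contradicts $(*)$ at $p_{13}$.

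So $p_{12}$ is not full, and by symmetry neither is $p_{13}$. Both vertical triangles through $p_{13}$ are therefore lifted. By Proposition 5.1(2), the vertical triangle through $p_{23}$ and $p_{33}$ is unlifted, so these points are full. Each diagonal triangle through $p_{12}$ contains one of them. Hence $p_{12}$ is full, a contradiction. ∎

### 6.2. Completing the induction

*Proof of Theorem 1.1.* By Corollary 3.3, it suffices to prove the following: if $M\in\mathcal M$ has rank $r\ge2$ and $|M|\ge h(r)$, then $|M|=h(r)$, and $M$ has the stated form when $r\ge3$.

This is clear for $r\le3$, and follows from Proposition 3.1 for $r=4$. Let $r\ge5$, and assume the result for smaller ranks. By (2.1), every point $x$ satisfies
$$d(x)\ge|M|-1-h(r-1)\ge3. \tag{6.1}$$
Moreover, $d(x)\ge4$ unless $r$ is odd, $|M|=h(r)$, and $|M/x|=h(r-1)$. In particular, every cocircuit has at least four points.

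**Case 1.** *$M$ is not vertically $4$-connected.*

Let $(X_1,X_2)$ be a partition into non-spanning sets with $\lambda(X_1)\le2$, and put $r_i=r(X_i)$. Each $X_i$ contains a cocircuit, so $|X_i|\ge4$ and $3\le r_i<r$.

If $\lambda(X_1)\le1$, then
$$|M|\le h(r_1)+h(r_2)\le \tfrac92(r+1)-12<h(r).$$
This rules out every such partition with $\lambda\le1$. Hence $M$ is $3$-connected and $\lambda(X_1)=2$.

Let $T$ be the line $\langle X_1\rangle\cap\langle X_2\rangle$. By Theorem 2.3, both $M_1=X_1\cup T$ and $M_2=X_2\cup T$ belong to $\mathcal M$. Since $r_1+r_2=r+2$,
$$|M|\le|M_1|+|M_2|-3\le h(r_1)+h(r_2)-3\le h(r).$$
Equality holds throughout. The first equality says that $M$ is obtained by gluing $M_1$ and $M_2$ along $T$. The second says that each $M_i$ is extremal, and so has the stated form. The third says that $r_1$ and $r_2$ are not both odd. Thus $M$ has the stated form.

**Case 2.** *$M$ is vertically $4$-connected.*

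By Lemma 5.3, some point $e$ has $d(e)=3$. Hence $r$ is odd and $|M/e|=h(r-1)$. By induction, $M/e$ is built from copies of $C_{12}$. In view of (6.1), this contradicts Lemma 6.1, and the proof is complete. ∎

## 7. Larger cliques

Let $M$ be a set of points in a projective space over $\mathrm{GF}(q)$. The *cone* over $M$ is the union of the lines joining the points of $M$ to a new point $e$ outside their span. It has rank $r(M)+1$ and $q|M|+1$ points.

**Lemma 7.1.** *If $M$ has no $M(K_s)$-minor, then the cone over $M$ has no $M(K_{s+1})$-minor.*

*Proof.* Suppose that a contraction $N$ of the cone has $M(K_{s+1})$ as a spanning restriction. Take the edges at one vertex as a basis. Each coordinate hyperplane then contains a copy of $M(K_s)$.

If the image of $e$ in $N$ is non-zero, one of these hyperplanes avoids it. So, whether or not that image is zero, a copy of $M(K_s)$ survives the contraction of $e$. But contracting $e$ from the cone gives $M$, a contradiction. ∎

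*Proof of Theorem 1.3.* For $q=2$, start with the matroids of Corollary 3.3. They have $\frac92r-O(1)$ points and no $M(K_5)$-minor. Take cones $t-2$ times, and apply Lemma 7.1.

For $q\ge3$, we use the fact that $\mathrm{AG}(q-1,q)$ has no $M(K_{q+1})$-minor [NNR23, Section 3]. As $M(K_{q+1})$ is $3$-connected, it is not a minor of a parallel connection of copies of $\mathrm{AG}(q-1,q)$ at a common point. These parallel connections have $c_0r-O(1)$ points, where
$$c_0=\frac{q^{q-1}-1}{q-1}>q^{q-2}.$$
Taking cones $t-q+2$ times gives the result, with $c=q^{t-q+2}c_0$. ∎
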